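\documentclass[nofootinbib,aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ecm}{\,e\,\mathrm{cm}}
\DeclareMathOperator{\erf}{erf}
\begin{document}
\title{A Stronger Limit on the Electric Dipole Moment of Dirac Fermionic Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The electric dipole moment (EDM) of Dirac dark matter is bounded using the 4.2
tonne-year result of LZ. Once the EDM exceeds a value that we give in closed
form, its recoil spectrum lies above the excluded spin independent spectrum of
a lighter WIMP at every energy. The published limit then carries over without
a model of the detector response, on the assumption that additional nuclear
recoils do not make an exclusion more likely. For a mass of 100 GeV we find
$|d|<6.0\times10^{-24}\ecm$ at 90\% C.L., half of the lowest limit reported by
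PandaX-4T at any mass. If the Maxwellian halo is replaced by an arbitrary bound
isotropic one, the limit is $7.1\times10^{-24}\ecm$ at 88\% C.L. We also give
the consequences for the CP phase of the dipole coupling and for detection rates.
\end{abstract}

\maketitle

\section{Introduction}

Galactic dynamics, large scale structure and the microwave background all
point to dark matter (DM), but they say little about its nongravitational
couplings. A neutral DM particle can still interact with photons. If it is a
Dirac fermion, the leading couplings are a magnetic dipole moment (MDM) and a
CP violating electric dipole moment (EDM) \cite{pos00,sig04}. The EDM couples
to the Coulomb field of the whole nucleus, so nuclear recoil searches are
especially sensitive to it \cite{bar11,ban10,ham21}. From XENON10 and CDMS II,
Heo \cite{heo} obtained $|d|<7\times10^{-22}\ecm$ for a weakly interacting
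massive particle (WIMP) of mass 100 GeV. A dedicated search by PandaX-4T
\cite{pandax} later reached $1.2\times10^{-23}\ecm$ at its most favorable mass,
in the range 20--40 GeV. Ibarra, Reichard and Tomar \cite{iba25} derived limits
from the first 0.9 tonne-year of LZ data. A recent compilation \cite{bos26}
takes these two analyses as the leading nuclear recoil constraints. LZ has
meanwhile analyzed 4.2 tonne-years \cite{lz}, but for contact interactions,
whose recoil spectra differ from that of an EDM.

In this letter we turn that result into an EDM limit. It is known that a long
range interaction gives a spectrum resembling that of a lighter WIMP with a
contact interaction \cite{cur14,bel21}, and Curtin, Surujon and Tsai
\cite{cur14} used the resemblance to map limits approximately. We replace the
resemblance by an inequality that holds at every recoil energy, and therefore
survives any efficiency, resolution or cut. The result is
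$|d|<6.0\times10^{-24}\ecm$ at 100 GeV. This is more than a hundred times below
the limit of Ref.~\cite{heo}, and at least a factor of four in rate below that
of PandaX-4T. The gain in sensitivity comes from the LZ data. What we add is the
means of transferring it, and a version of the limit that holds for every bound
isotropic halo. The transfer needs one property of the statistical test. We
prove it for a likelihood analysis with fixed backgrounds, and we assume that it
survives the profiling of nuisance parameters in the LZ fit.

\section{Constraints from Direct Searches}

The EDM of a Dirac fermion $\chi$ of mass $M$ is defined by
\begin{equation}
\mathcal{L}=-\frac{i}{2}\,d\,\overline{\chi}\sigma^{\mu\nu}\gamma^{5}\chi F_{\mu\nu},
\end{equation}
with $\hbar=c=1$ and $e^{2}=4\pi\alpha$. The nonrelativistic interaction energy
is $-d\,\boldsymbol{\sigma}\cdot\boldsymbol{E}$. For a nucleus of mass $m$,
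charge $Ze$ and form factor $F$, its Fourier transform is
$Zed\,F(q)\,\boldsymbol{\sigma}\cdot\boldsymbol{q}/q^{2}$ up to a phase, where
$q^{2}=2mE_{R}$. The Born cross section is
\begin{equation}
\frac{d\sigma}{dE_{R}}=\frac{m}{2\pi v^{2}}\frac{Z^{2}e^{2}d^{2}}{q^{2}}F^{2}
=\frac{\alpha Z^{2}d^{2}}{v^{2}E_{R}}F^{2}, \label{xs}
\end{equation}
in the same normalization as Eq.~(7) of Ref.~\cite{heo} and Eq.~(2.5) of
Ref.~\cite{iba25}.

We compare $\chi$ with a reference WIMP of mass $M_{0}$ and spin independent
nucleon cross section $\sigma_{0}$. For an exposure $\mathcal{E}_{A}$ of the
isotope with mass number $A$, the expected spectra before any detector effect are
\begin{align}
n(E_{R})&=\mathcal{E}_{A}\frac{\rho_{D}}{M}\,\frac{2\alpha Z^{2}d^{2}}{q^{2}}\,
F^{2}\,\eta\!\left(\frac{q}{2M_{r}}\right), \label{n}\\
n_{0}(E_{R})&=\mathcal{E}_{A}\frac{\rho_{D}}{M_{0}}\,\frac{A^{2}\sigma_{0}}{2m_{r}^{2}}\,
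F^{2}\,\eta_{0}\!\left(\frac{q}{2M_{r0}}\right). \label{n0}
\end{align}
Here $M_{r}$ and $M_{r0}$ are the reduced masses of the two particles with the
nucleus, and $m_{r}$ is that of the reference WIMP with a nucleon. The function
$\eta(v)=\int_{v'>v}d^{3}v'f(\boldsymbol{v}')/v'$ refers to the true velocity
distribution, and $\eta_{0}$ to the one assumed by the experiment.

Our experimental input is the LZ upper limit at 90\% C.L. \cite{lz},
\begin{equation}
\sigma_{0}=2.2\times10^{-48}\ \mathrm{cm}^{2}\quad\text{at}\quad M_{0}=40\ \mathrm{GeV}.
\label{input}
\end{equation}
This is also the mass of best median sensitivity, so choosing it does not
select a fluctuation.\footnote{The reference spectrum ends below 110 keV. The
248 keV candidate in the extended LZ window \cite{lz26} does not enter.} The
limit follows the conventions of Ref.~\cite{bax21}: $\rho_{D}=0.3$
GeV/cm$^{3}$ and a Maxwellian with $v_{0}=238$ km/s, truncated at
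$v_{\rm esc}=544$ km/s. We use the corresponding mean laboratory speed
$v_{E}=254$ km/s. In both spectra we take the Helm form factor
\begin{equation}
F^{2}=\left[\frac{3j_{1}(qR_{1})}{qR_{1}}\right]^{2}e^{-q^{2}s^{2}}
\end{equation}
with the parameters of Ref.~\cite{lew96}. These were fitted to nuclear charge
distributions, so they are appropriate for photon exchange. They give an rms
radius $r_{c}=(\frac35R_{1}^{2}+3s^{2})^{1/2}=4.78$ fm for $^{131}$Xe, equal to
the measured charge radius \cite{ang13}.

With $q=2M_{r0}v_{0}\sqrt{t}$ and $r=M_{r0}/M_{r}$, the ratio of the spectra is
\begin{equation}
\frac{n}{n_{0}}=\frac{M_{0}}{M}\,\frac{d^{2}}{d_{A}^{2}}\,
\frac{\eta(rv_{0}\sqrt{t})}{t\,\eta_{0}(v_{0}\sqrt{t})},\qquad
d_{A}=e\,\frac{A}{Z}\,\frac{M_{r0}}{m_{r}}\,\frac{v_{0}}{\alpha}\sqrt{\frac{\sigma_{0}}{4\pi}}.
\label{ratio}
\end{equation}
The factor $1/t$ keeps this ratio large at low energy. For $M>M_{0}$ we have
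$r<1$, and the velocity integrals keep it large at high energy. We first show
what a lower bound on the ratio implies, and then derive one.

\emph{Transfer of an exclusion.} Regard the upper limit $\sigma_{90}$ that the
experiment reports at mass $M_{0}$ as a test statistic. A recoil spectrum $n$
then has the $p$-value
\begin{equation}
p[n]=\mathrm{Prob}\,(\sigma_{90}\leq\sigma_{0}\,|\,\text{background}+n),
\end{equation}
and the coverage of the published limit means that $p[n_{0}]\leq0.1$. The
property we need is
\begin{equation}
p[n]\leq p[n']\quad\text{whenever } n\geq n' \text{ for all energies and isotopes}.
\label{mono}
\end{equation}
The same principle makes Yellin's limits \cite{yel02} valid in the presence of
an unknown background.

Events form a Poisson process whose intensity depends linearly on $n$, through
a nonnegative response. Data generated with $n$ are therefore distributed as
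data generated with $n'$, plus independent events from $n-n'$. Hence
Eq.~(\ref{mono}) holds if adding an event never lowers $\sigma_{90}$. Consider
an unbinned likelihood for events $X_{i}$, with a fixed background density $b$
and a signal density $\nu S$ at cross section $\nu$:
\begin{equation}
\ell(\nu)=-\nu\!\int\! S+\sum_{i}\ln\left[b(X_{i})+\nu S(X_{i})\right],\qquad
Q_{\sigma}=2\max_{0\leq\nu\leq\sigma}\left[\ell(\nu)-\ell(\sigma)\right].
\end{equation}
Since $\ell$ is concave, both the one-sided and the two-sided likelihood ratio
tests reject $\sigma$ as too large when $Q_{\sigma}$ exceeds a fixed critical
value. A new event adds $\ln[(b+\nu S)/(b+\sigma S)]\leq0$ to each of the
differences being maximized. So no $Q_{\sigma}$ increases, and $\sigma_{90}$
cannot decrease. A power constraint, which places a fixed floor under
$\sigma_{90}$, preserves this. This proves Eq.~(\ref{mono}) for any detector
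response and any fixed background.

LZ also profiles over nuisance parameters, and then a new event can shift the
fitted background. Let $\lambda_{\rm free}$ be the total intensity at the new
event in the best fit to the enlarged data with $\nu\leq\sigma$. Let
$\lambda_{\rm fix}$ be the intensity there in the fit to the original data with
$\nu=\sigma$. Using each fit as a trial point for the other data set shows that
$Q_{\sigma}$ grows by at most $2\ln(\lambda_{\rm free}/\lambda_{\rm fix})$. It
can thus grow only where the shift of the fit outweighs the signal. As an
example, take one free background normalization, $K$ observed events, $N$
expected signal events, and a best fit below $\sigma$. The likelihood equations
give at most $K+1$ background events in the first fit and at least $K-N$ in the
second. The growth is then at most $2\ln[(K+1)/(K-N)]$. This is about 0.01 for
$K\sim10^{3}$ and a few signal events, against a critical value of a few units.
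The example does not cover all the nuisance parameters of LZ, and we take
Eq.~(\ref{mono}) as an assumption about its full fit. It is weaker than the
assumption behind a recast by total event number, in which $p$ is a decreasing
function of that number alone.

By Eq.~(\ref{mono}), any spectrum $n\geq n_{0}$ is excluded at 90\% C.L. A
small shortfall can also be tolerated. Let $n_{-}=\min(n,n_{0})$ and
$\Delta=\sum_{A}\int(n_{0}-n_{-})\,dE_{R}$. The recoils from $n_{0}$ are those
from $n_{-}$ together with an independent set, which is empty with probability
$e^{-\Delta}$. Therefore $p[n_{0}]\geq e^{-\Delta}p[n_{-}]\geq e^{-\Delta}p[n]$, or
\begin{equation}
p[n]\leq0.1\,e^{\Delta}. \label{transfer}
\end{equation}

\emph{The velocity integral.} Put $x=v/v_{0}$, $y=v_{E}/v_{0}=1.0672$ and
$z=v_{\rm esc}/v_{0}=2.2857$. Angular integration of the truncated Maxwellian gives
\begin{equation}
\eta_{0}(v)=\frac{h(x)}{\sqrt{\pi}\,N_{\rm esc}v_{E}},\qquad
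h(x)=\int_{x}^{y+z}g(x')\,dx',\qquad
g(x)=e^{-(x-y)^{2}}-e^{-[\min(x+y,z)]^{2}},
\end{equation}
where $N_{\rm esc}=\erf z-2ze^{-z^{2}}/\sqrt{\pi}=0.9849$. We claim that
\begin{equation}
U(t)=-\ln\left[h(\sqrt{t})/h(0)\right]
\end{equation}
is convex in $t$. Write $h(\sqrt t)=\int_{t}^{\infty}w(t')\,dt'$, where
$w=g(\sqrt{t})/(2\sqrt{t})$ below the endpoint $t=(y+z)^{2}$ and $w=0$ above it.
For $\sqrt{t}\leq z-y$,
\begin{equation}
w=e^{-t-y^{2}}\,\frac{\sinh(2y\sqrt{t})}{\sqrt{t}}
=2y\,e^{-t-y^{2}}\prod_{k\geq1}\left(1+\frac{4y^{2}t}{k^{2}\pi^{2}}\right),
\end{equation}
so $\ln w$ is concave. For $\sqrt{t}\geq z-y$,
\begin{equation}
\ln 2w=-t-y^{2}+\left[2y\sqrt{t}-\tfrac12\ln t\right]
+\ln\left[1-e^{(\sqrt{t}-y)^{2}-z^{2}}\right].
\end{equation}
The first bracket has second derivative $(1-y\sqrt{t})/(2t^{2})$, which is
negative because $y(z-y)=1.30>1$. The last term is a concave decreasing function
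of the convex function $(\sqrt{t}-y)^{2}$, and so is concave. At the junction
the slope can only drop, since $w$ is the smaller of the two expressions on
either side. Thus $\ln w$ is concave throughout. It follows that
$w(t+\tau)/w(t)$ is nonincreasing in $t$ for each $\tau>0$. So is its integral
over $\tau$, which equals $1/U'(t)$. This proves the claim.

A convex function lies above its tangents. We take the tangent at
$x_{1}=y+\frac12$, that is, at $t_{1}=2.4562$, where
\begin{align}
h(0)&=\sqrt{\pi}\erf y-2y\,e^{-z^{2}}=1.52837,\nonumber\\
h(x_{1})&=\tfrac{\sqrt{\pi}}{2}\left(\erf z-\erf\tfrac12\right)
-\left(z-\tfrac12\right)e^{-z^{2}}=0.41425,\\
g(x_{1})&=e^{-1/4}-e^{-z^{2}}=0.77342.\nonumber
\end{align}
These give $1/\eta_{0}(0)=290.1$ km/s, $U(t_{1})=1.3055$ and
$U'(t_{1})=g(x_{1})/[2x_{1}h(x_{1})]=0.5957$. Hence
\begin{equation}
U(t)\geq0.595\,t-0.158\qquad\text{for all }t\geq0. \label{tangent}
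\end{equation}

\emph{The limit for the standard halo.} Let $\eta=\eta_{0}$, $M>M_{0}$ and
$\beta=1-r^{2}$. Convexity and $U(0)=0$ imply $U(r^{2}t)\leq r^{2}U(t)$. Using
Eq.~(\ref{tangent}) and maximizing over $t$,
\begin{equation}
\frac{t\,\eta_{0}(v_{0}\sqrt{t})}{\eta_{0}(rv_{0}\sqrt{t})}
\leq t\,e^{-\beta U(t)}
\leq\frac{\exp(0.158\,\beta-1)}{0.595\,\beta}\equiv G. \label{G}
\end{equation}
By Eq.~(\ref{ratio}), $n\geq n_{0}$ at every energy once
$d^{2}\geq d_{A}^{2}\,GM/M_{0}$. This threshold increases with the mass of the
isotope, because $A$, $\beta$ and
\[
\frac{M_{r0}^{2}}{\beta}=\left(\frac{1}{M_{0}}-\frac{1}{M}\right)^{-1}
\left(\frac{1}{M_{0}}+\frac{1}{M}+\frac{2}{m}\right)^{-1}
\]
all do. It is enough to impose it for $^{136}$Xe. There $m=126.6$ GeV,
$M_{r0}=30.40$ GeV and $m_{r}=0.9168$ GeV, so that
$d_{136}=3.801\times10^{-24}\ecm$. Equation~(\ref{transfer}) with $\Delta=0$ yields
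\begin{equation}
|d|<d_{136}\left[\frac{M}{M_{0}}\,
\frac{\exp(0.158\,\beta-1)}{0.595\,\beta}\right]^{1/2}\qquad(90\%\ \text{C.L.}).
\label{main}
\end{equation}
For $M=100$ GeV we have $\beta=0.704$ and $G=0.982$, and the limit is
\begin{equation}
|d|<6.0\times10^{-24}\ecm. \label{100}
\end{equation}
Other masses are listed in Table~\ref{tab}. Above 1 TeV,
$|d|<1.7\times10^{-23}(M/\mathrm{TeV})^{1/2}\ecm$. As with any underground
search, the exclusion concerns particles that reach the detector unimpeded and
scatter once in it. Little is lost in Eq.~(\ref{G}): at 100 GeV its left side
equals 0.94 at $t=t_{1}$, so exact maximization would lower the limit by about
2\% at most. Equation~(\ref{main}) also applies to any other point
$(M_{0},\sigma_{0})$ of a xenon exclusion curve with the same conventions, with
$d_{136}$ taken from Eq.~(\ref{ratio}).

\begin{table}[t]
\caption{Upper limits on $|d|$ in units of $10^{-24}\ecm$, rounded upward. The
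standard halo limits are at 90\% C.L. The isotropic halo limits are at more than
88\% C.L. for 100 GeV, 89.9\% for 200 GeV, and at 90\% for the two largest
masses. The last column is our optimistic estimate of the reach of the LZ recast
in Ref.~\cite{iba25} (see Sec.~III\,B).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$M$ (GeV) & $\beta$ & $G$ & Standard halo & Any isotropic halo & Earlier reach\\
\hline
50 & 0.281 & 2.301 & 6.5 & -- & 10\\
70 & 0.545 & 1.236 & 5.6 & -- & 11\\
100 & 0.704 & 0.982 & 6.0 & 7.1 & 13\\
200 & 0.846 & 0.835 & 7.8 & 10 & 18\\
500 & 0.909 & 0.785 & 12 & 16 & 28\\
1000 & 0.927 & 0.772 & 17 & 23 & 40\\
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{The tail of the reference spectrum.} To use Eq.~(\ref{transfer}) with
$\Delta>0$ we need an upper bound on $n_{0}$. In terms of the positive zeros
$a_{k}$ of $j_{1}$, one has $3j_{1}(a)/a=\prod_{k}(1-a^{2}/a_{k}^{2})$, with
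$a_{1}=4.49$ and $\sum_{k}a_{k}^{-2}=1/10$. Since $|1-\xi|\leq e^{-\xi}$ for
$0\leq\xi\leq1.27$,
\begin{equation}
F^{2}\leq e^{-q^{2}r_{c}^{2}/3}\qquad\text{for }qR_{1}\leq5. \label{ff}
\end{equation}
The reference spectrum ends at $qR_{1}<4.9$. Every natural xenon isotope has
$r_{c}\geq4.70$ fm and $M_{r0}\geq29.7$ GeV, so $F^{2}\leq e^{-0.42t}$. The
prefactor of Eq.~(\ref{n0}), written per unit $t$, is largest for $^{136}$Xe.
For that isotope and the full exposure $\mathcal{E}=4.2$ tonne-years it is
\[
\mathcal{E}\,\frac{\rho_{D}}{M_{0}m}\,A^{2}\sigma_{0}\,
\frac{M_{r0}^{2}}{m_{r}^{2}}\,v_{0}^{2}\,\eta_{0}(0)=3.85 .
\]
With Eq.~(\ref{tangent}), the number of reference recoils on all isotopes satisfies
\begin{equation}
\frac{dN_{0}}{dt}\leq4.51\,e^{-1.015\,t}. \label{tail}
\end{equation}

This settles the case $M=M_{0}$, where Eq.~(\ref{main}) gives nothing. For
$d^{2}\geq2.7\,d_{136}^{2}$, Eq.~(\ref{ratio}) gives $n/n_{0}\geq2.7/t$. A
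shortfall occurs only for $t>2.7$, and its fraction is at most $(t-2.7)/2.7$.
Integrating against Eq.~(\ref{tail}) gives $\Delta<0.105$ and $p<0.112$. Thus
$|d|<6.3\times10^{-24}\ecm$ at 40 GeV, at more than 88\% C.L.

\emph{The limit for any isotropic halo.} Now let the true distribution be any
one that is isotropic in the Galactic frame and has speeds $u\leq v_{\rm esc}$.
We keep $\rho_{D}$ and $v_{E}$ fixed. As in the decomposition into streams of
Ref.~\cite{fer15}, it is enough to bound each component, here a shell of given
$u$. Its laboratory speeds $v'$ have density $v'/(2uv_{E})$ between $|u-v_{E}|$
and $u+v_{E}$. For $v\leq v_{E}$ this gives
\begin{equation}
\eta_{u}(v)=\frac{u+v_{E}-\max(v,|u-v_{E}|)}{2uv_{E}}.
\end{equation}
If $v\leq|u-v_{E}|$, this equals $1/\max(u,v_{E})$. Otherwise it is at least
$1/(2v_{E})$. Because $2v_{E}<v_{\rm esc}$, every mixture of shells obeys
$\eta(v)\geq1/v_{\rm esc}$ for $v\leq v_{E}$. For $t\leq t_{c}=(y/r)^{2}$ we
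then have
\begin{equation}
\frac{t\,\eta_{0}(v_{0}\sqrt{t})}{\eta(rv_{0}\sqrt{t})}
\leq v_{\rm esc}\,\eta_{0}(0)\,t\,e^{-U(t)}
\leq\frac{544}{290.1}\,\frac{\exp(0.158-1)}{0.595}<1.36 .
\end{equation}
So $d^{2}\geq1.36\,d_{136}^{2}M/M_{0}$ implies $n\geq n_{0}$ up to $t_{c}$, and
Eq.~(\ref{tail}) gives $\Delta\leq4.45\,e^{-1.015t_{c}}$. The smallest $t_{c}$
belongs to $^{124}$Xe, and it grows with $M$. At 100 GeV, $t_{c}>3.70$ and
$\Delta<0.105$. At 200 GeV, $t_{c}>6.9$ and $\Delta<0.005$. For $M\geq490$ GeV,
$t_{c}$ lies beyond the endpoint $(y+z)^{2}$ and $\Delta=0$. For every bound
isotropic halo we conclude that
\begin{equation}
|d|<7.1\times10^{-24}\left(\frac{M}{100\ \mathrm{GeV}}\right)^{1/2}\ecm,
\qquad M\geq100\ \mathrm{GeV}, \label{iso}
\end{equation}
at more than 88\% C.L., and at 90\% C.L. for $M\geq490$ GeV.

\section{Electric Dipole Effect}

\subsection{Dipole Moments and the CP Phase}

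A model that generates an EDM normally generates other moments too. They cannot
weaken the limits above. Write the nonrelativistic photon exchange amplitude as
$a+\boldsymbol{\sigma}\cdot\boldsymbol{b}$, where $a$ and $\boldsymbol{b}$ act
on the nucleus. Averaging its square over the DM spin gives
$a^{\dagger}a+\sum_{i}b_{i}^{\dagger}b_{i}$. The MDM couples
$\boldsymbol{\sigma}$ to the magnetic field in the DM frame, and the anapole
couples it to the curl of that field. Both are transverse to $\boldsymbol{q}$.
A charge or a charge radius contributes to $a$ and to a transverse spin-orbit
term. Only the EDM contributes to the component of $\boldsymbol{b}$ along
$\boldsymbol{q}$, in agreement with the absence of EDM interference terms in
Ref.~\cite{iba25}. The total spectrum is therefore at least that of
Eq.~(\ref{n}). Our argument uses only a lower bound on the spectrum, so
Eqs.~(\ref{main}) and (\ref{iso}) hold however the other moments change its shape.

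For a complex dipole coupling with phase $\phi$, the EDM and the MDM $\mu$ are
related by $d=\mu\tan\phi$ \cite{heo}. At 100 GeV, Eq.~(\ref{100}) becomes
\begin{equation}
|\tan\phi|<6.0\times10^{-6}\,\frac{10^{-18}\ecm}{|\mu|}.
\end{equation}
The benchmark $\tan\phi=2\times10^{-3}$ of Ref.~\cite{heo} survives only if
$|\mu|<3\times10^{-21}\ecm$. If the EDM comes from a loop of charged particles
with mass $M_{*}$ and coupling $g_{*}$, and is parametrized as
$d=eg_{*}^{2}\sin\phi/(16\pi^{2}M_{*})$, then
$M_{*}>2\times10^{7}g_{*}^{2}|\sin\phi|$ GeV.

\subsection{WIMP Detectability}

Convexity also gives $U(t)\geq U'(0)\,t$, with $U'(0)=2ye^{-y^{2}}/h(0)=0.447$.
In the standard halo, and in a window where Eq.~(\ref{ff}) applies, the rate per
unit target mass therefore obeys
\begin{equation}
R\leq R_{0}\int\frac{dE_{R}}{E_{R}}\,e^{-E_{R}/E_{0}},\qquad
R_{0}=\frac{\alpha Z^{2}d^{2}\rho_{D}\,\eta_{0}(0)}{mM},\qquad
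\frac{1}{E_{0}}=\frac{2mr_{c}^{2}}{3}+\frac{0.447\,m}{2M_{r}^{2}v_{0}^{2}}.
\label{rate}
\end{equation}
For xenon with $M=100$ GeV and $d=10^{-23}\ecm$, one finds $R_{0}=2.63$ per
tonne-year and $E_{0}=16.1$ keV. This allows about 2.75 recoils per tonne-year
between 4 and 100 keV.

The limit of Ref.~\cite{iba25} is published as a curve, and we can estimate it
from its stated inputs. That analysis assumes no events in the lower half of the
nuclear recoil band in 0.90 tonne-year. We grant it half of all recoils above 4
keV, which is generous because the LZ efficiency reaches 50\% only above 5 keV.
Requiring fewer than 2.3 events gives $1.36\times10^{-23}\ecm$ at 100 GeV. The
last column of Table~\ref{tab} is obtained in the same way and rounded downward.
Even the limit for an arbitrary isotropic halo is stronger than this standard
halo estimate. The same count with 4.2 tonne-years would give
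$6.3\times10^{-24}\ecm$. With full acceptance above 4 keV and no events at all
it would give $4.5\times10^{-24}\ecm$, only 25\% below Eq.~(\ref{100}).

Reference~\cite{heo} anticipated a discovery in a germanium detector sensitive
to $10^{-4}$ events per kg and day between 15 and 45 keV. In that window
$R\leq R_{0}\ln3$. With Eq.~(\ref{main}), the rate is at most
$1.8\times10^{-6}$ per kg and day at 100 GeV. Since $G$ decreases with $M$, it
is below $4.3\times10^{-6}$ per kg and day for every $M\geq50$ GeV. A signal at
the anticipated level is excluded by more than a factor of twenty.

\section{Conclusion}

We have shown that the recoil spectrum of a sufficiently large EDM exceeds, at
every energy, the spin independent spectrum of a lighter WIMP. A single
published LZ limit then gives Eq.~(\ref{main}), and in particular
$|d|<6.0\times10^{-24}\ecm$ at 90\% C.L. for 100 GeV. To our knowledge this is
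the strongest limit on the EDM of Dirac dark matter at this mass. It is
unaffected by other electromagnetic moments, and it weakens only to
$7.1\times10^{-24}\ecm$, at 88\% C.L., for an arbitrary bound isotropic halo.
Besides the conventional local density and form factor, these limits rest on
Eq.~(\ref{mono}), which is proved for fixed backgrounds and assumed for the
profiled LZ fit. We claim no improvement below 40 GeV, where a lighter reference
point is needed. A future spin independent limit at 40 GeV will rescale
Eq.~(\ref{main}) by the square root of the ratio of cross sections.

\end{document}
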